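\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newcommand{\Occ}{\mathit{Occ}}
\newcommand{\val}{\mathit{val}}
\newcommand{\itv}{\mathit{itv}}
\newcommand{\vocc}{\mathit{vOcc}}
\newcommand{\suf}{\mathit{suf}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\dup}{\mathit{dup}}
\newcommand{\lcp}{\mathit{lcp}}
\newcommand{\fwd}{\mathit{fwd}}
\newcommand{\bwd}{\mathit{bwd}}

\title{Output-sensitive $q$-gram mining on grammar-based compressed texts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that lists the frequencies of all $q$-grams of a
string $T$, represented by a straight line program (SLP) $\mathcal T$ of size $n$, in
$O(k+n\log n)$ time and $O(n)$ working space, where $k$ is the number of distinct
$q$-grams. Neither $q$ nor $|T|$ appears in these bounds, and the time is optimal
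whenever $k=\Omega(n\log n)$. The algorithms of Goto et al.\ and of Bille et al.\
decompress $|T|-\dup(q,\mathcal T)$ characters, which can be $\Theta(qn)$ even when
$k\le q+1$. Our algorithm first describes the answer by $O(n\log n)$ intervals of $T$,
in $O(n\log(n+k))$ time. This number of intervals is optimal in the worst case.
\end{abstract}

\section{Introduction}

A repetitive text can be far larger than its compressed form, so it is desirable to
analyze the text at a cost governed by the compressed size. The usual model for this is
the straight line program (SLP), a grammar that generates exactly one string. The
outputs of the common grammar and dictionary compressors can be converted to SLPs with
little overhead~\cite{rytter}. We study a basic task of string mining in this model:
given an SLP $\mathcal T$ of size $n$ for a string $T$, report how often each
substring of length $q$, or $q$-gram, occurs in $T$. If there are $k$ distinct
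$q$-grams, reading the input and writing the output take $\Omega(n+k)$ time.

After work of Inenaga and Bannai~\cite{ib} on $q=2$, Goto, Bannai, Inenaga and Takeda
gave an $O(qn)$ algorithm~\cite{goto11}. They then reduced the time and space to
$O(n+m)$~\cite{goto12}, where $m=|T|-\dup(q,\mathcal T)=O(\min\{qn,|T|\})$ is the number
of characters that their method decompresses. Bille, Cording and G{\o}rtz~\cite{bcg}
obtained the same time in expectation with $O(n+q+k)$ space, also building a structure
for looking up a given $q$-gram. To our knowledge these are the best bounds stated for
the problem. The quantity $m$ discounts only the repetitions that the grammar makes
explicit, and it can exceed $n+k$ by a factor of $\Theta(n)$.

An output-sensitive bound can be deduced from later work on compressed indexes. Kempa and
Kociumaka~\cite{kk23} build from the LZ77 parsing, in $O(\delta\log^7|T|)$ time, an index
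that answers suffix array queries in $O(\log^{4+\epsilon}|T|)$ time. Here $\delta=O(n)$
is the substring complexity of $T$. Binary search with longest common extension (LCE)
queries~\cite{i17} then finds the suffix array interval of each $q$-gram. This takes
$(n+k)\log^{O(1)}|T|$ time in total. The exponent is large, and $\log|T|$ itself can be
$\Theta(n)$.

In this paper we solve the problem deterministically in $O(k+n\log n)$ time and $O(n)$
working space, for every $q$ and every ordered alphabet. The term $k$ is needed only for
printing: in $O(n\log(n+k))$ time we find $O(n\log n)$ intervals of $T$ that together
contain one starting position of each distinct $q$-gram, such that the frequency is
constant on each interval. Some inputs require $\Omega(n\log n)$ such intervals.

We rely on several known ideas. We sample positions by Je\.z's
recompression~\cite{jez,i17}, including its use of two weightings to shrink both the text
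and the grammar, with the length thresholds of restricted recompression~\cite{krrw}. The
sample is a kind of synchronizing set~\cite{kk19}. Such sets were built in compressed
time, with periodic regions treated separately, in~\cite{kk20,kk23}. Overlapping phrases
are made prefix-free as in~\cite{pfp}. Counting through weighted samples sorted by left
and right context appears in~\cite{cekno}, and two such orders are combined by
smaller-half merging in longest common substring algorithms such as~\cite{lcf}. Our main
technical contribution is a form of recompression that keeps its phrases sorted in both
directions, and so can discard each level once the next is built. This gives
constant-time comparisons between the relevant samples after $O(n\log(nq))$ time, in
$O(n)$ space. By contrast, the LCE structure of~\cite{i17} retains all levels and takes
$O(\log|T|)$ time per comparison.

\section{Preliminaries}

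\subsection{Intervals, Strings, and Periods}

We write $[i:j]=\{i,\ldots,j\}$, and $I+d$ for an interval $I$ shifted by $d$. The
substring of $S$ on $I=[i:j]$ is $S(I)$ or $S[i:j]$. We say that $I$ \emph{recurs at
shift $d$} if $I+d\subseteq[1:|S|]$ and $S(I+d)=S(I)$. The prefix and suffix of $S$ of
length $\min\{\ell,|S|\}$ are $\pre(S,\ell)$ and $\suf(S,\ell)$. The set of starting
positions of $P$ in $S$ is $\Occ(S,P)$, and its size is the \emph{frequency} of $P$. The
length of the longest common prefix of $U$ and $V$ is $\lcp(U,V)$. Two strings are
\emph{incomparable} if neither is a prefix of the other. A \emph{run} is a maximal
substring consisting of copies of one symbol. An interval $I$ has \emph{period} $g$ if
$S[i]=S[i+g]$ whenever $i,i+g\in I$. We use the theorem of Fine and Wilf in the following
form.

\begin{lemma}[\cite{fw}]\label{lem:fw}
If two intervals of a string have periods $g$ and $g'$ and share at least $g+g'$
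positions, then their union has period $\gcd(g,g')$.
\end{lemma}

We also use four standard deterministic tools.
\begin{enumerate}
\item Radix sort orders $O(n)$ constant-length tuples of integers of magnitude $O(n)$ in
$O(n)$ time. It also performs a batch of $O(n)$ lookups with such keys.
\item Given a sorted list of strings and the $\lcp$ values of neighbors, the $\lcp$ of
any two members is a range minimum. It takes $O(1)$ time after linear
preprocessing~\cite{rmq}.
\item For a string of length $O(n)$ over $[1:O(n)]$, the $\lcp$ of any two suffixes takes
$O(1)$ time after $O(n)$ preprocessing~\cite{ksb,rmq}.
\item The vertices of a loopless directed graph with nonnegative edge weights can be
split in linear time into sets $\mathcal L,\mathcal R$ so that the edges from
$\mathcal L$ to $\mathcal R$ carry at least a quarter of the weight~\cite{jez,i17}.
(Take a greedy undirected cut in its better direction.)
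\end{enumerate}

\subsection{Straight Line Programs}

An SLP $\mathcal T$ of size $n$ has variables $X_1,\ldots,X_n$. Each has one rule, either
$X_i\to a$ for a character $a$, or $X_i\to X_\ell X_r$ with $\ell,r<i$. A variable $X$
derives a string $\val(X)$ of length $|X|$, and $T=\val(X_n)$. Put $N=|T|\le2^n$.

A node $v$ of the derivation tree derives an interval $\itv(v)$ of $T$.
Following~\cite{goto12}, $v$ \emph{stabs} an interval $I$ if it is the deepest node with
$I\subseteq\itv(v)$. The number of nodes of variable $X$ is $\vocc(X)$, and we assume it
is positive. For each $X$ we fix one such node $v_X$, so that the parent of a fixed node
is again a fixed node. All values $|X|$, $\vocc(X)$ and $\itv(v_X)$ are obtained in $O(n)$
time by one bottom-up and one top-down pass.

As in~\cite{goto12}, we use a word RAM in which positions of $T$ fit in a word.
Characters can be compared in constant time. Working space is measured in words and
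excludes the write-only output. Since $n$ serves only as an upper bound, we assume
$n\ge8$.

\begin{problem}[$q$-gram frequencies on SLP~\cite{goto12}]\label{prob}
Given $\mathcal T$ and $1\le q\le N$, report for each of the $k$ distinct $q$-grams $P$
of $T$ one position in $\Occ(T,P)$ and the number $|\Occ(T,P)|$.
\end{problem}

\begin{definition}
An \emph{interval profile} of $T$ for $q$ is a list of triples $(i,j,f)$ with disjoint
nonempty intervals $[i:j]\subseteq[1:N-q+1]$, such that every $q$-gram starting in
$[i:j]$ has frequency $f$, and every $q$-gram of $T$ has exactly one occurrence starting
in the union of the intervals.
\end{definition}

Expanding the triples of an interval profile solves Problem~\ref{prob} in $O(k)$ time.

\section{$O(n+|T|-\dup(q,\mathcal T))$ Algorithm~\cite{goto12}}

We recall the approach of Goto et al., whose first step we share. Let $q\ge2$. Call a
variable $X$ \emph{big} if $|X|\ge q$. For a big variable $X\to YZ$, let
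$t_X=\suf(\val(Y),q-1)\,\pre(\val(Z),q-1)$.

\begin{lemma}[\cite{goto11,goto12}]\label{lem:goto}
For every $q$-gram $P$, we have
$|\Occ(T,P)|=\sum_{X\text{ big}}\vocc(X)\,|\Occ(t_X,P)|$.
\end{lemma}
\begin{proof}
Each occurrence of $P$ is stabbed by exactly one node. The length-$q$ intervals stabbed
by a node of $X$ are those inside its copy of $t_X$. \qed
\end{proof}

The algorithm of~\cite{goto12} overlaps the strings $t_X$ to form a weighted trie with
\[
m=q-1+\sum_{X\text{ big}}(|t_X|-q+1)=|T|-\dup(q,\mathcal T)
\]
edges, and reads the frequencies from the suffix tree of that trie. For integer alphabets
that can be sorted in linear time, this costs $O(m)$ beyond the $O(n)$ time spent on the
grammar. Note that $k\le m$, and that a $q$-gram lying in many of the $t_X$ is processed
in each of them.

\section{New Algorithm}

We avoid decompressing the strings $t_X$. Section~\ref{sec:short} places them in one
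compressed string $S$. Section~\ref{sec:mark} selects $O(n)$ positions of $S$, called
anchors, that are placed alike in equal substrings, and Section~\ref{sec:impl} shows how
to compute and compare them. Section~\ref{sec:count} counts all $q$-grams in one sweep
over their offsets from the anchors. Section~\ref{sec:large} removes the remaining
dependence on $q$.

\subsection{Reduction to a Short Text}\label{sec:short}

\begin{lemma}\label{lem:short}
For $q\ge2$, we can compute in $O(n)$ time an SLP $\mathcal S$ of size $O(n)$ for a
string $S$, and an interval $J_X$ and an integer $d_X$ for each big variable $X$ of
$\mathcal T$, with the following properties. The first and last characters of $S$ are
unique in $S$, and $q<|S|\le6qn+2$. The intervals $J_X$ are disjoint. The $q$-grams of
$S$ starting in $J_X$ are, in order, those of $t_X$, and the one starting at $s\in J_X$
occurs in $T$ at $s+d_X$.
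\end{lemma}
\begin{proof}
For each big $X\to YZ$ we define variables $F_X$ (possibly empty) and $G_X$ such that
$|F_X|<q\le|G_X|<2q$ and $F_XG_X$ derives a prefix of $\val(X)$. If $Y$ is big, take the
pair of $Y$. If neither $Y$ nor $Z$ is big, take $(\varepsilon,X)$. Otherwise create a
variable $H$ for $YF_Z$, and take $(H,G_Z)$ if $|H|<q$ and $(\varepsilon,H)$ if
$|H|\ge q$.

Let $\mathrm{Pre}(X)$ be $F_XG_X$ if $X$ is big and $X$ otherwise. Define
$\mathrm{Suf}(X)$ symmetrically. Let $S$ be the concatenation of the strings derived by
$\mathrm{Suf}(Y)\mathrm{Pre}(Z)$ over all big $X\to YZ$, enclosed between two new
characters. The piece for $X$ contains $t_X$ and is shorter than $6q$. We obtain $J_X$
and $d_X$ from the lengths and from $\itv(v_X)$. Unused variables are deleted. \qed
\end{proof}

If $2\le q<64$, we decompress $S$ and sort its $O(n)$ weighted $q$-grams. If $q=1$, we
sort the terminal rules, weighted by $\vocc$. Both cases take $O(n\log n)$ time and
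$O(n)$ space, so from now on $q\ge64$. Let $\Lambda$ be the largest power of two with
$64\Lambda\le q$, and let $\rho=16\Lambda$. In Sections~\ref{sec:mark}
and~\ref{sec:impl}, variables and nodes are those of $\mathcal S$.

\subsection{Markings}\label{sec:mark}

\begin{definition}
A \emph{marking} of radius $r$ is a set of positions of $S$, called \emph{anchors}, that
contains $1$ and $|S|$, together with a \emph{window}
$W(a)=[L(a):R(a)]\subseteq[1:|S|]$ for each anchor $a$, such that
\begin{enumerate}
\item $a-r\le L(a)\le a\le R(a)\le a+r$, and $L$ and $R$ are nondecreasing;
\item if $W(a)$ recurs at shift $d$, then $a+d$ is an anchor and $W(a+d)=W(a)+d$.
\end{enumerate}
\end{definition}

The \emph{type} of an anchor $a$ is the pair $(S[L(a):a],S[a:R(a)])$. The previous and
next anchors are $a^-$ and $a^+$, where $1^-=1$ and $|S|^+=|S|$. A \emph{phrase} is a
pair $(a,b)$ of consecutive anchors $a<b$. Its \emph{gap} is $b-a$, its \emph{span} is
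$[L(a):R(b)]$, and its \emph{label} is the triple
\[
x=\bigl(S[L(a):R(b)],\;a-L(a),\;b-L(a)\bigr).
\]
Let $\fwd(x)=S[a:R(b)]$, and let $\bwd(x)$ be the reverse of $S[L(a):b]$. Let $C$ be the
sequence of the labels of all phrases, from left to right. Its first and last labels are
unique in $C$. All definitions are symmetric under reversal, so we usually argue for one
direction only.

\begin{lemma}\label{lem:shift}
(i) If the span of a phrase $(a,b)$ recurs at shift $d$, then $(a+d,b+d)$ is a phrase
with the same label and the same two types.

(ii) Suppose phrases with labels $x\ne y$ start at $a$ and $a'$. If $a$ and $a'$ have the
same type, or if $S[a-r:a]=S[a'-r:a']$, then $\fwd(x)$ and $\fwd(y)$ are incomparable.
\end{lemma}
\begin{proof}
(i) The span contains $W(a)$ and $W(b)$, so $a+d$ and $b+d$ are anchors with the shifted
windows. An anchor between them would have its window inside the shifted span. Shifting
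it back would give an anchor between $a$ and $b$.

(ii) If, say, $\fwd(x)$ is a prefix of $\fwd(y)$, then the span of the first phrase
recurs at shift $a'-a$. So $x=y$ by (i). \qed
\end{proof}

We begin with the marking of radius $0$ in which every position is an anchor, and thin it
out in \emph{rounds}. A round has a threshold $\lambda\le\Lambda$. A phrase or label is
\emph{short} if its gap is at most $\lambda$, and \emph{long} otherwise. The round uses a
set $M$ of pairs of short labels. In a \emph{block round},
$M=\{(x,x)\mid x\text{ short}\}$. In a \emph{pair round}, $M=\mathcal L\times\mathcal R$
for a partition $\mathcal L,\mathcal R$ of the short labels. The round deletes every
anchor whose preceding and following labels form a pair in $M$. It sets $r'=r+\lambda$
and gives each surviving anchor the window $W'(a)$ with ends
\begin{equation}\label{eq:window}
L'(a)=\max\{L(a^-),\,a-r'\},\qquad R'(a)=\min\{R(a^+),\,a+r'\},
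\end{equation}
where $a^-$ and $a^+$ refer to the old marking. A pair round cannot delete two
consecutive anchors. Thus a new phrase consists either of at most two old phrases, or of
a run of a short label.

\begin{lemma}\label{lem:round}
A round produces a marking of radius $r'$. A new type determines the old type of its
anchor, and a new label determines the sequence of old labels of which the phrase
consists. After a block round, no two adjacent short labels are equal.
\end{lemma}
\begin{proof}
Condition 1 and the inclusion $W(a)\subseteq W'(a)$ follow from~\eqref{eq:window}.
Suppose $a$ survives and $W'(a)$ recurs at shift $d\ne0$. Then $a+d$ is an old anchor of
the same old type, and neither $a$ nor $a+d$ is $1$ or $|S|$. Let $x$ and $y$ be the old
labels following $a$ and $a+d$. If $x=y$, then~\eqref{eq:window} gives
$R'(a+d)=R'(a)+d$.

If $x\ne y$, Lemma~\ref{lem:shift}(ii) gives a mismatch $S[a+t]\ne S[a+d+t]$ inside both
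$\fwd(x)$ and $\fwd(y)$. Then $R'(a)<a+t\le R(a^+)$, so $R'(a)=a+r'$ and $t>r+\lambda$.
Hence both $x$ and $y$ are long, and again $R'(a+d)=R'(a)+d$.

The same holds on the left. On each side, the labels next to $a$ and $a+d$ are therefore
equal or both long. So $a+d$ survives, with window $W'(a)+d$. This proves condition 2.

The claims on types and labels hold because new windows and spans contain the old ones.
Finally, two adjacent equal short labels after a block round would both consist of $x^j$
for some short $x$. The anchor between them would then have been deleted. \qed
\end{proof}

\begin{lemma}\label{lem:rep}
Let $a_0<\cdots<a_j$, $j\ge2$, be the anchors of a run $x^j$ of $C$, and let $g$ be the
gap of $x$. The interval $[L(a_0):R(a_j)]$ has smallest period $g$. Its maximal extension
$[\alpha:\beta]$ with period $g$, called the \emph{repetition} of the run, satisfies
\[
L(a_0)-g<\alpha\le L(a_0),\qquad R(a_j)\le\beta<R(a_j)+g,
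\]
and contains the window of no anchor other than $a_0,\ldots,a_j$.
\end{lemma}
\begin{proof}
The $j$ spans overlap, have equal contents, and are successive shifts by $g$. So $g$ is a
period. With a smaller period, $W(a_0)$ would recur at a shift less than $g$, giving an
anchor between $a_0$ and $a_1$.

If $\beta\ge R(a_j)+g$, the span of $(a_{j-1},a_j)$ recurs at shift $g$. If
$R(a_j^+)\le\beta$, the span of $(a_j,a_j^+)$ recurs at shift $-g$. In either case
Lemma~\ref{lem:shift}(i) shows that the label following $a_j$ is $x$, contrary to the
maximality of the run. Monotonicity of $R$ excludes all later anchors. The left side is
symmetric. \qed
\end{proof}

Call a phrase $(a,b)$ \emph{huge} if $b-a\ge\rho$. A pair round creates gaps of at most
$2\Lambda$. So a huge phrase is formed from a run $x^j$, $j\ge2$, in some block round
$h$, and its anchors survive all later rounds. We call $(h,x)$ its \emph{root}, and attach
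to it the period $g\le\Lambda$ and the repetition $[\alpha:\beta]$ of that run. By
Lemma~\ref{lem:round}, the label of a huge phrase determines its root. The root in turn
determines $g$ and $S[a:a+g-1]$. By Lemma~\ref{lem:rep}, it also determines a range of
$g$ consecutive integers containing $a-\alpha$, and one containing $\beta-b$.

We store $C$ on the grammar. For a node $v$ of variable $X$, let $C(X)$ be the sequence
of labels of the phrases whose spans lie in $\itv(v)$. Let $w(X)$ be the sequence for
those whose spans $v$ stabs. By Lemma~\ref{lem:shift}(i), neither depends on the choice
of $v$. Both are empty for terminal rules. Since $L$ and $R$ are monotone,
\begin{equation}\label{eq:grammar}
C(X)=C(Y)\,w(X)\,C(Z)\qquad\text{for }X\to YZ.
\end{equation}
For the start variable, $C(X)=C$.

The rounds are arranged in \emph{stages}, one for each $\lambda=1,2,4,\ldots,\Lambda$. A
stage repeats four times a block round followed by a pair round. In its first three pair
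rounds, $M$ is chosen to cover at least a quarter of the occurrences of adjacent short
labels in $C$. In the fourth, it covers at least a quarter of such occurrences in the
strings $w(X)$, each variable being counted once. These choices exist by tool 4 and the
last claim of Lemma~\ref{lem:round}. There are $O(\log q)$ rounds. During stage $\lambda$
the radius is at most $8(1+2+\cdots+\lambda)<16\lambda\le\rho$.

\begin{lemma}\label{lem:size}
After every round, $\sum_X|w(X)|=O(n)$. The final marking has $O(n)$ anchors.
\end{lemma}
\begin{proof}
Fix $X\to YZ$, and let $p$ be the last position derived by the left child of $v_X$. Let
$D_X$ be the number of occurrences of pairs from $M$ in $w(X)$. We claim that the new
string satisfies $|w'(X)|\le|w(X)|+2-D_X$.

Let $a$ be an anchor between two phrases of $w'(X)$. Both old phrases at $a$ belong to
$C(X)$, and $L(a^-)\le L'(a)\le p<R'(a)\le R(a^+)$. So in~\eqref{eq:grammar} the old
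phrase before $a$ is not in the part $C(Z)$, and the one after $a$ is not in the part
$C(Y)$. At most $|w(X)|+1$ old anchors have this property, and at least $D_X$ of them are
deleted. The claim follows.

During stage $\lambda$, an anchor between two phrases of $w(X)$ has $p$ in its window, so
it is within $16\lambda$ of $p$. Hence $w(X)$ contains $O(1)$ long labels. Write
$E=\sum_X|w(X)|$. In the last round of a stage we get $\sum_XD_X\ge E/4-O(n)$. Every
round increases $E$ by at most $O(n)$, so a stage turns $E$ into at most $3E/4+O(n)$.
Initially $|w(X)|\le1$, and therefore $E=O(n)$ throughout.

There are at most $|S|/\lambda$ long phrases. Each of the first three pair rounds of a
stage therefore turns $|C|$ into at most
\[
|C|-\tfrac14\bigl(|C|-1-2|S|/\lambda\bigr)\le\tfrac34|C|+|S|/\lambda.
\]
No round increases $|C|$. Since $\frac{27}{64}\cdot40+3\le20$, induction gives
$|C|\le20|S|/\lambda$ after stage $\lambda$. Finally, $|S|/\Lambda=O(n)$. \qed
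\end{proof}

\subsection{Computing and Comparing Anchors}\label{sec:impl}

A marking has two kinds of \emph{forward lists}. The list of a type contains the labels
that start with that type. The list of a root contains the labels that directly follow,
somewhere in $C$, a huge phrase with that root. Within one list, the strings $\fwd(x)$
are pairwise incomparable by Lemma~\ref{lem:shift}(ii). For a root list, the lemma
applies because the root of a huge phrase $(a,b)$ determines $S[b-\rho:b]$. We keep each
list sorted by $\fwd$ and prepared for $\lcp$ queries by tool 2. \emph{Backward lists}
are defined symmetrically, using $\bwd$.

By~\eqref{eq:grammar}, the adjacent pairs of $C$ are those of the strings
\begin{equation}\label{eq:pairs}
\suf(C(Y),1)\,w(X)\,\pre(C(Z),1),\qquad X\to YZ,
\end{equation}
each taken with multiplicity $\vocc(X)$. So the lists have $O(n)$ entries in total.

For a substring $x_1\cdots x_j$ of $C$ with anchors $a_0,\ldots,a_j$, let
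$\fwd(x_1\cdots x_j)=S[a_0:R(a_j)]$. This string depends only on the labels.

\begin{lemma}\label{lem:compare}
Let $x_1\cdots x_i$ and $y_1\cdots y_j$ be incomparable substrings of $C$ that first
differ at index $t$. Suppose $x_1$ and $y_1$ lie in a common forward list. Then so do
$x_t$ and $y_t$. The strings $\fwd(x_1\cdots x_i)$ and $\fwd(y_1\cdots y_j)$ are ordered
as $x_t$ and $y_t$ are in that list. Their $\lcp$ is $\lcp(\fwd(x_t),\fwd(y_t))$ plus the
sum of the gaps of $x_1,\ldots,x_{t-1}$.
\end{lemma}
\begin{proof}
If $t>1$, both labels start with the type with which $x_{t-1}$ ends. The two strings
agree over the first $t-1$ gaps, and continue with the incomparable strings $\fwd(x_t)$
and $\fwd(y_t)$. \qed
\end{proof}

The \emph{representation} of a marking consists of names in $[1:O(n)]$ for its types and
labels, the strings $w(X)$, and all lists. With each label we store its gap, its two
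types, and the lengths of $\fwd$ and $\bwd$. With a huge label we also store its root,
$g$, $a-\alpha$ and $\beta-b$. We check below that the label determines the last two. A
root is stored as two integers of magnitude $O(n)$, since $\log q\le n$.

One step of a round needs more than radix sort. Say that a run of a short label in $C(X)$
is \emph{born at $X$} if it lies in neither of the parts $C(Y)$ and $C(Z)$
of~\eqref{eq:grammar}. At most $|w(X)|+1$ runs are born at $X$. Every other run of a
short label in $C(X)$ is a run of $C(Y)$ or of $C(Z)$. A born run is \emph{expensive} if
it consists of more than $n$ labels.

\begin{lemma}\label{lem:expensive}
The number of expensive runs, summed over the beginnings of all block rounds, is
$O(n+n\log q/\log n)$.
\end{lemma}
\begin{proof}
Fix $X$, and let $p$ be the last position derived by the left child of $v_X$. An
expensive run born at $X$, placed at $v_X$, extends to a run of $C$. The repetition
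$[\alpha:\beta]$ of that run contains $p$, has smallest period $g\le q$, and is longer
than $ng$.

No repetition arises twice in this way. Within one round, it determines the anchors of
the run by Lemma~\ref{lem:rep}. After that block round it contains at most two windows.
Windows only grow, so it never again contains three.

One of $[\alpha:p]$ and $[p:\beta]$ is longer than $ng/2$. Consider two repetitions for
which this holds on the same side, with periods $g\le g'\le(n/2-1)g$. They share at least
$g+g'$ positions. By Lemma~\ref{lem:fw} and the minimality of the periods, $g=g'$, and by
maximality the repetitions coincide. So on each side the periods grow by factors of more
than $n/2-1$, and $X$ contributes $O(1+\log q/\log n)$ runs. \qed
\end{proof}

\begin{lemma}\label{lem:impl}
The representation can be updated through one round in $O(n)$ space and $O(n)$ time, plus
$O(\log n)$ time per expensive run if it is a block round.
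\end{lemma}
\begin{proof}
The \emph{description} of a new phrase is the sequence $x_0;x_1\cdots x_j;x_{j+1}$ of the
old labels of which it consists, together with their two neighbors. (A neighbor is absent
at an end of $S$.) With run-length encoding it takes $O(1)$ words. By~\eqref{eq:window},
it determines the new label and the two new types.

\smallskip\noindent\emph{Step 1: choosing $M$.}
Bottom-up, compute the total gap and the first and last three runs of each $C(X)$. Give
each run of a short label a pointer to the place where it was born. In a pair round,
obtain the weights from~\eqref{eq:pairs} or from the strings $w(X)$, and apply tool 4. In
a block round, rank the lengths of all born runs together with the number $1$. Use merge
sort for the expensive runs and radix sort for the others.

\smallskip\noindent\emph{Step 2: finding the new phrases.}
Top-down, compute for each nonempty $C(X)$ the position of its first anchor at $v_X$, and
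the labels just before and after it there. A new phrase whose span is stabbed by $v_X$
consists of old phrases of $C(X)$. It includes a phrase of $w(X)$, the last phrase of
$C(Y)$, or the first phrase of $C(Z)$, since otherwise~\eqref{eq:window} would put its
span inside one child. This leaves at most $|w(X)|+2$ candidates.

Each candidate is a run or has at most two old phrases. So we can tell whether it lies in
$C(X)$, and if so read off its description and position, from $w(X)$, the last three runs
of $C(Y)$, the first three runs of $C(Z)$, and the two labels around $C(X)$. Compute its
span by~\eqref{eq:window}, and keep it if $v_X$ stabs the span. This gives all $w'(X)$ as
sequences of $O(n)$ descriptions in total. In a block round, the pointers of Step 1 give
the rank of the exponent $j$ of each description.

\smallskip\noindent\emph{Step 3: naming the new types.}
Let an anchor have old labels $y$ before it and $x$ after it. Its new type determines,
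and is determined by, its old type and the strings $\pre(\bwd(y),r'+1)$ and
$\pre(\fwd(x),r'+1)$. Two different labels in one list have equal truncations exactly
when their $\lcp$ exceeds $r'$. One scan of the old type lists therefore names the
truncations, and a radix sort names the new types.

\smallskip\noindent\emph{Step 4: a sorting routine.}
Suppose $O(n)$ descriptions are divided into groups, and the labels $x_1$ of each group
lie in a specified old forward list. We show how to sort all groups by
$\fwd(x_1\cdots x_{j+1})$, and find the $\lcp$ values of neighbors, in $O(n)$ time.

No sequence $x_1\cdots x_{j+1}$ is a proper prefix of another, because each ends at its
first adjacent pair outside $M$, or with the unique last label of $C$. Let $i(x_1)$ be
the position of $x_1$ in the specified list. Let $\pi(y)$ be the position of $y$ in the
concatenation of the old forward type lists. By Lemma~\ref{lem:compare}, it suffices to
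sort the sequences $i(x_1),\pi(x_2),\ldots,\pi(x_{j+1})$ lexicographically. In a pair
round they have length at most three. In a block round, give $x^jy$ the key
\[
\bigl(i(x),0,j,\pi(y)\bigr)\ \text{ if }\pi(y)<\pi(x),\qquad
\bigl(i(x),1,-j,\pi(y)\bigr)\ \text{ otherwise},
\]
with $\pi(y)=0$ if $y$ is absent. These keys give the right order, since for $j<j'$ the
sequences $x^jy$ and $x^{j'}y'$ first differ where one has $y$ and the other has $x$.
Replace $j$ by its rank and radix sort all groups together. Each $\lcp$ of neighbors then
takes $O(1)$ time by Lemma~\ref{lem:compare}.

\smallskip\noindent\emph{Step 5: naming the new labels and building the lists.}
Group the descriptions by their new starting type and apply Step 4, using the list of the
old starting type. Each new string $\fwd$ is a prefix of $\fwd(x_1\cdots x_{j+1})$.
Within a group, these prefixes are equal for equal new labels and incomparable otherwise,
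so they are now sorted too. Two neighbors have the same new label exactly when the
computed $\lcp$ is at least the length of the new $\fwd$. Otherwise the computed value is
the $\lcp$ of their new strings $\fwd$. This gives the names and the forward type lists.
Keep one description for each new label.

A huge new label either inherits its root, $g$, $a-\alpha$ and $\beta-b$ from a huge old
label, or has a description $x_0;x^j;x_{j+1}$ with $j\ge2$. In the latter case all anchors
of the run have the same old type, and the old lists of that type give
\[
a-\alpha+1=\lcp(\bwd(x_0),\bwd(x)),\qquad \beta-b+1=\lcp(\fwd(x_{j+1}),\fwd(x)).
\]
The mismatch at $\alpha-1$ lies inside $\bwd(x_0)$, so $\alpha-1\ge L(a^-)$. Also
$\alpha-1\ge L(a)-g\ge a-r'$ by Lemma~\ref{lem:rep}. Thus $\alpha-1$ lies in the new
span, and likewise $\beta+1$. So both values depend only on the new label.

The members of the new root lists are found from~\eqref{eq:pairs} for the new marking.
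Sort them by Step 4, with one group per root. For a root from an earlier round, the
labels $x_1$ lie in the old list of that root. For a root $(h,x)$ of the present round,
they lie in the old list of the type with which $x$ ends. The backward lists are built
symmetrically, and the old representation is discarded. \qed
\end{proof}

\begin{lemma}\label{lem:oracle}
In $O(n\log(nq))$ time and $O(n)$ space we can compute the anchors of the final marking
with their types, the root, period and repetition of each huge phrase, and a structure
that gives in $O(1)$ time the order and the $\lcp$ of
\begin{enumerate}
\item $S[a:|S|]$ and $S[a':|S|]$, if the anchors $a,a'$ have the same type or are right
ends of huge phrases with the same root;
\item the reverses of $S[1:a]$ and $S[1:a']$, if the anchors $a,a'$ have the same type or
are left ends of huge phrases with the same root.
\end{enumerate}
\end{lemma}
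\begin{proof}
In the initial marking, types are characters, labels are $2$-grams, and $w(X)$ is the
$2$-gram across the boundary between the children of $X$. Its representation is built by
sorting in $O(n\log n)$ time. By Lemmas~\ref{lem:expensive} and~\ref{lem:impl}, all
rounds together take $O(n\log q+n\log n)$ time.

Expand the final $C$ by~\eqref{eq:grammar}, copying $C(X)$ whenever $X$ is met again.
This takes $O(n)$ time by Lemma~\ref{lem:size}. Prefix sums of the gaps give the anchors.
Locate the labels next to each anchor in the relevant lists, and apply tool 3 to $C$ and
to its reverse. A query with $a\ne a'$ finds the first differing labels and uses
Lemma~\ref{lem:compare}. \qed
\end{proof}

\subsection{Weighted $q$-gram Frequencies Around Anchors}\label{sec:count}

To each start $s\in\bigcup_XJ_X$ we assign a \emph{family}, a \emph{reference position}
$c\in[s:s+q-1]$, and two strings $U$ and $V$. We call $c-s$ the \emph{offset} of $s$. The
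\emph{core} of $s$ is $Q=[s+\rho:s+q-1-\rho]$, which has length at least $32\Lambda$.

If $Q$ contains an anchor of the final marking, then $c$ is the first such anchor and the
family is its type. In this case $U$ is the reverse of $S[1:c]$, and $V=S[c:|S|]$.

Otherwise $Q$ lies strictly inside a phrase $(a,b)$, which must be huge. Let $u$, $g$ and
$[\alpha:\beta]$ be its root, period and repetition. The $q$-gram \emph{overhangs} on the
left if $s<\alpha$, and on the right if $s+q-1>\beta$. We define:
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
overhang & family & reference position $c$\\\hline
both sides & $(u,\mathrm{both},b-a)$ & $a$\\
left only & $(u,\mathrm{left})$ & $a$\\
right only & $(u,\mathrm{right})$ & $b$\\
none & $(u,\mathrm{none})$ & $s+((a-s)\bmod g)$
\end{tabular}
\end{center}
With a left overhang, $U$ is the reverse of $S[1:c]$. Without one, $U$ is the infinite
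string read leftwards from $c$ in the periodic continuation of $S[\alpha:\beta]$. This
string depends only on $u$, because $c\equiv a\pmod g$. The string $V$ is defined in the
same way to the right.

\begin{lemma}\label{lem:canon}
The $q$-grams at starts $s$ and $s'$ are equal if and only if $s$ and $s'$ have the same
family and the same offset $t$, and their strings satisfy $\lcp(U,U')\ge t+1$ and
$\lcp(V,V')\ge q-t$.
\end{lemma}
\begin{proof}
In every case $\pre(U,t+1)$ is the reverse of $S[s:c]$, and $\pre(V,q-t)=S[c:s+q-1]$. So
we only have to show that equal $q$-grams have equal families and offsets. Let $d=s'-s$.
All our markings have radius less than $\rho$. In each of them, the shift by $d$
therefore maps the anchors in $Q$ bijectively to those in $Q+d$. It preserves their types
and the labels of the phrases between them. This settles the case where $Q$ contains a
final anchor.

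Otherwise the two cores lie in huge phrases $(a,b)$ and $(a',b')$. Let $(h,x)$ be the
root of $(a,b)$. Just before round $h$, the anchors in $Q$ are the positions congruent to
$a$ modulo $g$. There are at least two, and the phrases between them have label $x$.
After round $h$, there is no anchor in $Q$. The same statements then hold for $Q+d$, with
$a+d$ in place of $a$. Hence $(a',b')$ has the same root, and $a'\equiv a+d\pmod g$.

The maximal extension of $Q$ with period $g$ inside the $q$-gram depends only on the
$q$-gram. So both occurrences overhang on the same sides. With a left overhang,
$\alpha'=\alpha+d$. Then $a-\alpha$ and $a'-\alpha'$ are congruent modulo $g$ and lie in
the same range of $g$ consecutive integers, so $a'=a+d$. Likewise, a right overhang gives
$b'=b+d$. With no overhang, the offsets agree because $a'-s'\equiv a-s\pmod g$. \qed
\end{proof}

An \emph{item} is an interval $I$ of starts inside one $J_X$ that share their family,
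$c$, $U$ and $V$, together with a positive weight.

\begin{lemma}\label{lem:items}
Given the output of Lemma~\ref{lem:oracle}, we can find $O(n)$ items in $O(n\log n)$ time
such that the frequency in $T$ of any $q$-gram $P$ is the sum, over all items, of the
weight times $|I\cap\Occ(S,P)|$. For two items of one family, the order and $\lcp$ of
their strings $U$, and of their strings $V$, take $O(1)$ time.
\end{lemma}
\begin{proof}
Give the starts in $J_X$ the weight $\vocc(X)$, taken in $\mathcal T$. By
Lemmas~\ref{lem:goto} and~\ref{lem:short}, these weights give the right frequencies. Cut
the intervals $J_X$ wherever an end of the core passes an anchor, or an end of the
$q$-gram passes an end of the repetition of a huge phrase. As the $J_X$ are disjoint,
there are $O(n)$ pieces. Each is an item, unless its family is $(u,\mathrm{none})$.

In a piece $[s:s+\ell-1]$ of that family, starts that are congruent modulo $g$ give equal
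$q$-grams. Keep only the starts $s+i$ with $0\le i<\min\{\ell,g\}$, and multiply the
weight of $s+i$ by $\lceil(\ell-i)/g\rceil$. This factor changes at most once, and so
does $c$. The piece thus yields at most three items.

Within a family, the strings $V$ are either all equal or can be compared by
Lemma~\ref{lem:oracle}. In the family $(u,\mathrm{both},b-a)$, they share their first
$b-a$ characters, and we query the right ends of the huge phrases. The strings $U$ are
either all equal or are compared directly by Lemma~\ref{lem:oracle}. \qed
\end{proof}

\begin{lemma}\label{lem:sweep}
From these items, an interval profile with $O(n\log n)$ triples can be output in
$O(n\log n)$ time and $O(n)$ working space.
\end{lemma}
\begin{proof}
Sort the items once by family and $U$, and once by family and $V$. In each order record
the $\lcp$ of neighbors, taking $0$ between different families. For $t\in[0:q-1]$, cut
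the first order into \emph{left blocks} at all values less than $t+1$, and the second
into \emph{right blocks} at all values less than $q-t$. An item is \emph{active} at $t$
if $c-t\in I$. A \emph{cell} is the set of active items in a given left block and a given
right block. By Lemmas~\ref{lem:canon} and~\ref{lem:items}, the distinct $q$-grams of $T$
correspond one-to-one to the pairs of an offset $t$ and a nonempty cell at $t$. The
frequency is the total weight of the cell.

As $t$ increases, left blocks only split and right blocks only merge. Each item becomes
active once, and becomes inactive once, at the latest at $t=q$. We sort these $O(n)$
events and visit only the offsets at which one occurs. Blocks carry names in $[1:O(n)]$.
At a split, the smaller part gets a fresh name. At a merge, the smaller part takes the
name of the larger. Scanning from the cut in both directions at once finds the smaller
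part in time proportional to its size. Whenever an item is renamed, its left block at
least halves or its right block at least doubles. We thus generate, in $O(n\log n)$ time,
a stream of $O(n\log n)$ \emph{moves}. Each move gives one item a pair of block names or
makes it inactive.

For each nonempty cell, identified by its pair of names, keep a doubly linked list of its
items, its weight $f$, and the offset $t_0$ of its last change. Suppose a move at offset
$t>t_0$ is about to change this cell. Take any of its items, with reference position $c$
and $I\subseteq J_X$, and output
\[
(c-t+1+d_X,\ c-t_0+d_X,\ f).
\]
This triple accounts for exactly the $q$-grams of the cell at the offsets
$t_0,\ldots,t-1$. All cells end empty, so every $q$-gram is reported once. A move changes
at most two cells, so there are $O(n\log n)$ triples.

It remains to find the target cell of each move without hashing. The stream of moves does
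not depend on the cell records, so we generate it in batches of $n$. For each batch,
radix sort its target pairs together with the pairs of the $O(n)$ currently nonempty
cells. Create the missing records and link each move to its record. Then perform the
moves in order, in $O(1)$ time each, and discard the empty records. A batch takes $O(n)$
time and space. \qed
\end{proof}

\begin{corollary}\label{cor:logq}
For every $q$, an interval profile with $O(n\log n)$ triples can be output in
$O(n\log(nq))$ time and $O(n)$ working space.
\end{corollary}

\subsection{Removing the Dependence on $q$}\label{sec:large}

The term $n\log q$ exceeds our goal only if $q$ is much larger than both $n$ and $k$. We
handle this case with a finite form of the Morse--Hedlund theorem~\cite{mh}. Call $T$
\emph{$K$-periodic} if $[K+1:N-K]$ has a period of at most $K$.

\begin{lemma}\label{lem:mh}
Let $K\ge1$ and $4K\le q\le N$.

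(i) If $T$ has at most $K$ distinct $q$-grams and one of them occurs twice, then $T$ is
$K$-periodic.

(ii) Suppose $T$ is $K$-periodic. Let $g$ be the smallest period of $[K+1:N-K]$, and let
$[\alpha:\beta]$ be the maximal extension of this interval with period $g$. The $q$-grams
at $i<j$ are equal if and only if both lie in $[\alpha:\beta]$ and $g$ divides $j-i$.
\end{lemma}
\begin{proof}
(i) Equal $q$-grams at $i<j$ give $[i:j+q-1]$ the period $j-i$. If $N-q+1\le K$, this
interval contains $[K+1:N-K]$ and $j-i<K$. Otherwise, for each $s\in[1:N-q+1-K]$, two of
the $q$-grams starting in $[s:s+K]$ are equal. So $[s+K:s+q-1]$ has a period of at most
$K$. Consecutive such intervals share $q-K-1\ge2K$ positions, and their union is
$[K+1:N-K]$. Apply Lemma~\ref{lem:fw} repeatedly.

(ii) The condition is clearly sufficient. Suppose the $q$-grams are equal. The substrings
of length $g$ at $i+K$ and $j+K$ lie in $[K+1:N-K]$ and are equal rotations of a
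primitive string. So $g$ divides $j-i$. If $i<\alpha$, the first $q$-gram contains the
positions $\alpha-1$ and $\alpha-1+g\le2K$, which hold different characters. Since
$1\le j-i\le N-q$, shifting them by $j-i$ puts both in $[\alpha:\beta]$, a contradiction.
Symmetrically, $j+q-1\le\beta$. \qed
\end{proof}

In case (ii), the numbers $g,\alpha,\beta$ give an interval profile with at most four
triples. The $q$-grams not contained in $[\alpha:\beta]$ are unique. If $\ell>0$
occurrences are contained in it, the $q$-gram at $\alpha+i$ has frequency
$\lceil(\ell-i)/g\rceil$ for $0\le i<\min\{\ell,g\}$. We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\mathcal T$ be an SLP of size $n$ whose string has $k$ distinct $q$-grams. An
interval profile with $O(n\log n)$ triples can be output deterministically in
$O(n\log(n+k))$ time and $O(n)$ working space. The $q$-gram frequencies problem on
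$\mathcal T$ can be solved deterministically in $O(k+n\log n)$ time and $O(n)$ working
space.
\end{theorem}
\begin{proof}
Try $K=n,n^2,n^4,\ldots$ in turn. If $q\le24K$, apply Corollary~\ref{cor:logq} and stop.
Otherwise apply it with $q'=12K$ in place of $q$. Without storing the triples, accumulate
three numbers: the number $k'$ of distinct $q'$-grams, the number $k_1$ of unique
$q'$-grams starting in $[1:3K]$, and the number $k_2$ of the other unique $q'$-grams.

Suppose $k'\le3K$. As $N>24K$, some $q'$-gram occurs twice, so $T$ is $3K$-periodic by
Lemma~\ref{lem:mh}(i). Let $g,\alpha,\beta$ be as in part (ii) for the parameter $3K$.
More than $6K\ge2g$ occurrences of $q'$-grams lie in $[\alpha:\beta]$, so none of them is
unique. Hence $\alpha=k_1+1$, $\beta=N-k_2$ and $g=k'-k_1-k_2$. Part (ii) also applies to
$q$. We output its at most four triples and stop.

Suppose $k'>3K$. A $K$-periodic string has at most $3K$ distinct $q'$-grams: at most $K$
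inside $[K+1:N-K]$, and at most $2K$ others. So $T$ is not $K$-periodic. By
Lemma~\ref{lem:mh}(i), either $k>K$ or all $q$-grams are unique. If $N-q+1\le K$, the
latter holds, and we output $(1,N-q+1,1)$ and stop. Otherwise $k>K$ in both cases, and we
go on to $K^2$.

The trial for $K$ takes $O(n\log K)$ time. These bounds double from trial to trial, and
the last $K$ is at most $\max\{n,k^2\}$. So the total is $O(n\log(n+k))$. To solve
Problem~\ref{prob}, expand each triple as it is produced, and note that
$n\log(n+k)=n\log n+n\log(1+k/n)=O(n\log n+k)$. \qed
\end{proof}

Since $k\le m$, Theorem~\ref{thm:main} is asymptotically at least as fast as the
algorithm of~\cite{goto12} whenever $m\ge n\log n$. We can compute $m$ in $O(n)$ time and
run that algorithm in the remaining case. Under its alphabet assumption, this solves
Problem~\ref{prob} in
\[
O\bigl(n+\min\{\,qn,\ |T|-\dup(q,\mathcal T),\ k+n\log n\,\}\bigr)
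\]
time. We leave open whether $O(n+k)$ time is always possible for integer alphabets.

\section{Examples}

We have not implemented the algorithm. In place of experiments, we examine two families
of inputs.

The first separates Theorem~\ref{thm:main} from the earlier bounds. Consider the
Fibonacci SLP $X_1\to\mathtt b$, $X_2\to\mathtt a$, $X_i\to X_{i-1}X_{i-2}$. Its string
is a factor of a Sturmian word, so $k\le q+1$. For $2\le q\le|X_{\lfloor n/2\rfloor}|$,
there are $\Omega(n)$ variables with two big children, and each contributes $q-1$ to $m$.
The algorithms of~\cite{goto12,bcg} therefore decompress $\Theta(qn)$ characters, whereas
ours takes $O(q+n\log n)$ time. For $q=\lceil n\log n\rceil$, this is a speed-up by a
factor of $\Theta(n)$.

The second family shows that the number of triples in Theorem~\ref{thm:main} cannot be
reduced.

\begin{proposition}
There are arbitrarily large SLPs over three characters, and values $q=\Theta(\log n)$,
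for which every interval profile has $\Omega(n\log n)$ triples.
\end{proposition}
\begin{proof}
Let $x_1\cdots x_\ell$, with $\ell=2^{s+1}+s$, be a binary de Bruijn string, in which
every binary $(s+1)$-gram occurs exactly once. Let
$T=\mathtt c\,x_1\mathtt c\,x_2\cdots\mathtt c\,x_\ell\,\mathtt c$ and $q=2s+1$. A
$q$-gram at an even position contains $s+1$ bits and is unique. A $q$-gram at an odd
position contains $s$ bits and occurs at least twice. Every triple thus covers a single
position, and $k=3\cdot2^s=\Theta(N)$ triples are needed.

On the other hand, $T$ has an SLP of size $n=\Theta(N/\log N)$. Cut $T$ into blocks of
length $\lfloor\frac12\log_3N\rfloor$, create $O(\sqrt N)$ variables for the distinct
prefixes of the blocks, and concatenate the blocks. Hence $k=\Theta(n\log n)$. \qed
\end{proof}

In particular, for $q=n^{O(1)}$, the $O(n\log n)$ time for computing an interval profile
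is optimal in the worst case.

\end{document}
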